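\documentclass[10pt,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\orb}[1]{\overline{Orb\,(#1)}}
\DeclareMathOperator{\nexpl}{NEL}
\DeclareMathOperator{\dist}{Dist}

\title{A SHORT PROOF OF SZABADOS'S CONJECTURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szabados conjectured that the nonexpansive lines of a two-dimensional configuration that is not fully periodic are the lines spanned by the periods of the summands in a minimal periodic decomposition. Colle proved this when every non-empty subshift of the orbit closure contains a periodic configuration. We give a short, self-contained proof of Colle's theorem, in which one identity in the enveloping semigroup of the shift replaces the induction on the number of summands and the geometry of generating sets. The hypothesis on periodic configurations is never used, so the proof establishes the conjecture in full.
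\end{abstract}

\maketitle

\section{Introduction}

Kari and Szabados \cite{KariSzabados} discovered that an integer configuration of low pattern complexity is a finite sum of periodic ones. This fact underlies much of the later work on Nivat's conjecture, for instance \cite{Szabados,KariMoutot,Colle19,ColleGaribaldi}. Szabados \cite{Szabadosthesis} conjectured that, when the sum has as few terms as possible, the directions of their periods are precisely the nonexpansive directions of the orbit closure. Colle \cite{Colle22} proved this under an additional hypothesis. We give a simpler proof of his theorem, which does not need that hypothesis.

We first fix the notation.

\subsection{Symbolic dynamics}

A \emph{configuration} over a set $\A$ is a family $\eta=(\eta_g)_{g\in\Z^2}$ of elements of $\A$. A vector $h\in\Z^2$ acts on configurations by the \emph{shift} $(T^h\eta)_g=\eta_{g-h}$, and it is a \emph{period} of $\eta$ if $h\neq0$ and $T^h\eta=\eta$. A configuration is \emph{periodic} if it has a period, and \emph{fully periodic} if it has two linearly independent ones.

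Throughout, the alphabet $\A$ is finite, so $\A^{\Z^2}$ is compact in the product topology. We write $\orb{\eta}$ for the closure of $\{T^g\eta:g\in\Z^2\}$.

\subsection{Nonexpansive lines}

All lines pass through the origin of $\R^2$. For a line $\ell$ and $t\geq0$, put $\ell^t=\{g\in\Z^2:\dist(g,\ell)\leq t\}$. As in Boyle and Lind \cite{boyle}, $\ell$ is \emph{nonexpansive} on $\orb{\eta}$ if, for every $t>0$, two distinct elements of $\orb{\eta}$ agree on $\ell^t$. The set of such lines is denoted by $\nexpl(\eta)$.

\subsection{The algebraic viewpoint}

Let $R$ be $\Z$ or $\Z_q=\Z/q\Z$. Laurent polynomials act on $R^{\Z^2}$, the monomial $X^h$ acting as $T^h$. Thus $X^h-1$ annihilates the configurations of period $h$.

An \emph{$R$-periodic decomposition} of $\eta$ is an expression $\eta=\eta_1+\cdots+\eta_m$, with $m\geq1$, in which every $\eta_i\in R^{\Z^2}$ is periodic. It is \emph{$R$-minimal} if $m$ is as small as possible, and $m$ is then the \emph{$R$-order} of $\eta$. When $R=\Z$, the summands may be unbounded.

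\begin{remark}\label{rem_merge}
Two summands with collinear periods have a common period, so they can be merged. Hence, in an $R$-minimal periodic decomposition with $m\geq2$, periods of distinct summands are linearly independent. In particular no summand is fully periodic, since a fully periodic configuration has a period in every rational direction.
\end{remark}

\begin{conjecture}[Szabados \cite{Szabadosthesis}]\label{conj}
Let $\A\subset\Z$, let $\eta\in\A^{\Z^2}$ be not fully periodic, and let $\eta=\eta_1+\cdots+\eta_m$ be a $\Z$-minimal periodic decomposition. Then a line belongs to $\nexpl(\eta)$ if and only if it contains a period of some $\eta_i$.
\end{conjecture}

The ``only if'' part is easy (Lemma~\ref{lem_easy}). The case $m=2$ follows from a lemma of Franks and Kra \cite{frankskra}. In \cite{Colle19}, Colle treated configurations of low convex pattern complexity whose orbit closure has all its non-periodic elements of the same order. The strongest result we know of is the main theorem of \cite{Colle22}.

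\begin{theorem}[Colle \cite{Colle22}]\label{thm_colle}
Conjecture~\ref{conj} holds for $\eta$ provided that $\orb{x}$ contains a periodic configuration for every $x\in\orb{\eta}$.
\end{theorem}

Colle deduced from it that the conjecture holds for all configurations of low convex pattern complexity.

\subsection{Our contributions}

Like Colle, we begin by making the summands finite-valued. He showed that minimality survives reduction modulo a suitable prime. Our first result is an explicit form of this, with a proof of a few lines.

\begin{theorem}\label{mainthm1}
Let $\eta\in\A^{\Z^2}$, with $\A\subset\Z\cap[-M,M]$ and $M\geq1$, and let $\eta=\eta_1+\cdots+\eta_m$ be a $\Z$-minimal periodic decomposition. For every integer $q>2^mM$, the reduction $\overline{\eta}=\overline{\eta}_1+\cdots+\overline{\eta}_m$ modulo $q$ is a $\Z_q$-minimal periodic decomposition.
\end{theorem}

Our main result contains Theorem~\ref{thm_colle} and its corollary.

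\begin{theorem}\label{mainthm2}
Conjecture~\ref{conj} is true.
\end{theorem}

The idea is to find two pointwise limits of shifts, $u$ and $w$, such that $uw-u$ annihilates all the summands but one and acts on the remaining one as $w-1$. We choose $w$ idempotent, and this forces the surviving term to vanish on arbitrarily wide strips.

The proof in \cite{Colle22} is an induction on the order. It relies on the Boyle--Lind theorem, the generating sets and one-sided nonexpansive directions of Cyr and Kra \cite{van}, the case of order two, a description of the edges of annihilators, and a comparison between different periodic decompositions. None of these is needed here. In exchange we use the theorems of Tychonoff and Zorn.

The four lemmas of Section~\ref{sec2} are known, and we include their proofs so that the argument depends on no cited result. The bound in Theorem~\ref{mainthm1} is used as in the dilation lemma of \cite{KariSzabados}. The device of pairing a minimal element of a subsemigroup with an idempotent of the whole semigroup is adapted from the algebraic proofs of van der Waerden's theorem \cite{BFHK,FK}; see also Glasner \cite{Glasner}. As far as we know, its application to nonexpansive lines is new, and so is Theorem~\ref{mainthm2}.

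\section{Background}\label{sec2}

\subsection{Products of differences}

\begin{lemma}[Kari and Szabados \cite{KariSzabados}]\label{lem_dec}
Let $v_1,\ldots,v_n\in\Z^2\setminus\{0\}$ be pairwise linearly independent. If $(X^{v_1}-1)\cdots(X^{v_n}-1)$ annihilates $\theta\in\Z^{\Z^2}$, then $\theta=\theta_1+\cdots+\theta_n$, where $\theta_i\in\Z^{\Z^2}$ has period $v_i$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. For $n\geq2$, induction gives $(X^{v_n}-1)\theta=\sum_{i<n}\sigma_i$, where $\sigma_i$ has period $v_i$. View $\sigma_i$ as a function on $\Z^2/\Z v_i$. In this group $v_n$ has infinite order, so the equation $(X^{v_n}-1)\theta_i=\sigma_i$ can be solved recursively along each coset of $\Z v_n$. The solution $\theta_i$ is integer-valued and has period $v_i$. Then $\theta_n:=\theta-\sum_{i<n}\theta_i$ has period $v_n$.
\end{proof}

\begin{lemma}[Szabados \cite{Szabados}]\label{lem_easy}
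Let $\eta\in\A^{\Z^2}$, with $\A\subset\Z$, be annihilated by $(X^{h_1}-1)\cdots(X^{h_m}-1)$. If a line $\ell$ contains none of the $h_i$, then $\ell\notin\nexpl(\eta)$.
\end{lemma}

\begin{proof}
Put $t_k=\|h_1\|+\cdots+\|h_k\|$. We show that a configuration $d$ that vanishes on $\ell^{t_k}$ and is annihilated by $\prod_{i\leq k}(X^{h_i}-1)$ is zero. This is trivial for $k=0$. For $k\geq1$, the configuration $(X^{h_k}-1)d$ vanishes on $\ell^{t_{k-1}}$, so it is zero by induction. Thus $d$ has period $h_k$. As $h_k\notin\ell$, every coset of $\Z h_k$ meets $\ell^{t_k}$, and so $d=0$. Now take $k=m$ and let $d$ be the difference of two elements of $\orb{\eta}$ that agree on $\ell^{t_m}$.
\end{proof}

\subsection{The enveloping semigroup}

Let $\Omega=\Z_q^{\Z^2}$. The set $\Omega^\Omega$ of all maps $\Omega\to\Omega$ is compact and Hausdorff in the topology of pointwise convergence. We write composition as a product. For a subgroup $G\subset\Z^2$, let $E(G)$ be the closure of $\{T^g:g\in G\}$ in $\Omega^\Omega$, and put $E=E(\Z^2)$. This is the \emph{enveloping semigroup} of Ellis \cite{Ellis60}. We need three immediate properties.

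\begin{enumerate}[(E1)]\setlength{\itemsep}{3pt}
\item The maps $p\mapsto T^gp$ and $p\mapsto pr$ are continuous, for all $g\in\Z^2$ and $r\in\Omega^\Omega$. By the first, $T^gE(G)\subset E(G)$ for $g\in G$. By the second, $E(G)$ is then closed under composition.
\item Every $p\in E$ is additive, because shifts are additive and additivity passes to pointwise limits.
\item For $x\in\Omega$, the set $E(G)x$ is the closure of $\{T^gx:g\in G\}$, because evaluation at $x$ is continuous and $E(G)$ is compact. In particular, $Ex=\orb{x}$.
\end{enumerate}

\begin{lemma}[Ellis \cite{Ellis58,Ellis60}, Numakura \cite{Numakura}]\label{lem_ellis}
Let $S\subset E$ be a non-empty closed subsemigroup.
\begin{enumerate}[(i)]\setlength{\itemsep}{3pt}
\item There is $w\in S$ with $ww=w$.
\item There is $u\in S$ such that $u\in Sfu$ for every $f\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By compactness and Zorn's lemma, $S$ has a minimal non-empty closed subsemigroup $K$. Take $w\in K$. By (E1), $Kw$ is a closed subsemigroup of $K$, so $Kw=K$. Therefore the closed subsemigroup $\{p\in K:pw=w\}$ is non-empty. It equals $K$, and so it contains $w$.

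(ii) Likewise, there is a minimal non-empty closed set $L\subset S$ with $SL\subset L$. Take $u\in L$. For $f\in S$, the set $Sfu\subset L$ has the same properties, so it equals $L$ and contains $u$.
\end{proof}

The last lemma is the classical argument of Morse and Hedlund \cite{MorseHedlund}.

\begin{lemma}\label{lem_pair}
If $y\in\Omega$ is periodic but not fully periodic, then there are distinct $a,b\in\orb{y}$ and $r\in E$ with $ra=rb$.
\end{lemma}

\begin{proof}
After a change of basis of $\Z^2$, we may assume that $y$ has a horizontal period. Its rows then form a non-periodic bi-infinite sequence over a finite set. Fix $n\geq1$, and let $W$ be the finite set of words formed by $n$ consecutive rows of $y$. If each such word determined the row below it, moving down one row would define a map from $W$ onto $W$. This map would be a permutation, of finite order, and the sequence of rows would be periodic.

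Hence two vertical shifts of $y$ agree on rows $1,\ldots,n$ and differ on row $0$. There are finitely many possible rows, so letting $n\to\infty$ along a subsequence gives distinct $a,b\in\orb{y}$ that agree above row $0$. Then $T^{(0,-n)}(a-b)\to0$, and we take for $r$ any cluster point in $E$ of the sequence $(T^{(0,-n)})_{n\geq1}$.
\end{proof}

\section{Proof of main results}\label{sec3}

\begin{proposition}\label{prop_key}
Let $\vartheta=\vartheta_1+\cdots+\vartheta_m$, where $\vartheta_j\in\Omega$ has period $h_j$. Suppose that $\vartheta_1$ is not fully periodic and that the line $\ell=\R h_1$ contains none of $h_2,\ldots,h_m$. Then $\ell\in\nexpl(\vartheta)$.
\end{proposition}

\begin{proof}
Let $\Omega_j=\{x\in\Omega:T^{h_j}x=x\}$ and $H=E(\Z h_1)$. By (E3), every element of $E$ maps each $\Omega_j$ into itself, and every element of $H$ fixes $\Omega_1$ pointwise.

Take $u\in H$ from Lemma~\ref{lem_ellis}(ii) applied to $H$, and take $a,b,r$ from Lemma~\ref{lem_pair} applied to $\vartheta_1$. By (E1), $Eru$ is a closed subsemigroup of $E$, so it contains an idempotent $w=pru$. Since $a,b\in\Omega_1$ are fixed by $u$, we have $wa=wb$. Hence $w$ cannot fix both points, and we may assume that $wa\neq a$.

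\begin{claim}\label{claim}
For $j\geq2$, we have $uw=u$ on $\Omega_j$.
\end{claim}

The subgroup $\Z h_1+\Z h_j$ has finite index in $\Z^2$. Let $F$ be a set of representatives of its cosets. The restrictions to $\Omega_j$ of the maps $T^gf$, with $g\in F$ and $f\in H$, form a compact set. This set contains the restriction of every shift, and hence that of every element of $E$. Applying this to $pr$, we get $w=T^gfu$ on $\Omega_j$ for some $g\in F$ and $f\in H$. By the choice of $u$, there is $f'\in H$ with $f'fu=u$. So $s:=f'T^{-g}$ satisfies $sw=u$ on $\Omega_j$. As $w$ preserves $\Omega_j$, it follows that $uw=sww=sw=u$ on $\Omega_j$, which proves the claim.\medbreak

By (E3), there is $e\in E$ with $e\vartheta_1=a$. Put $x=e\vartheta$. By (E2), $x=a+x_2+\cdots+x_m$, where $x_j=e\vartheta_j\in\Omega_j$. Since $u$ fixes $a$ and $wa$, Claim~\ref{claim} gives
\begin{equation}\label{eq_key}
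uwx-ux=wa-a.
\end{equation}
Call this configuration $d$. It is non-zero, it has period $h_1$, and $wd=wwa-wa=0$. By (E3), therefore, $0\in\orb{d}$.

Let $t>0$. The strip $\ell^t$ is a finite union of cosets of $\Z h_1$. Some shift $T^gd$ vanishes at one point of each of these cosets, and hence on all of $\ell^t$. By \eqref{eq_key}, $T^guwx$ and $T^gux$ are distinct elements of $\orb{\vartheta}$ that agree on $\ell^t$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm1}}

Suppose that $\overline{\eta}$ has a $\Z_q$-minimal periodic decomposition with $n<m$ summands, of periods $v_1,\ldots,v_n$. By Remark~\ref{rem_merge}, these vectors are pairwise linearly independent. The values of $(X^{v_1}-1)\cdots(X^{v_n}-1)\eta$ are divisible by $q$ and have absolute value at most $2^nM<q$, so they are all zero. By Lemma~\ref{lem_dec}, $\eta$ is a sum of $n$ periodic integer configurations, which contradicts the minimality of $m$.\hfill$\Box$

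\subsection{Proof of Theorem \ref{mainthm2}}

Choose any period $h_i$ for each $\eta_i$. The product of the $X^{h_i}-1$ annihilates $\eta$, so by Lemma~\ref{lem_easy} every line in $\nexpl(\eta)$ contains some $h_i$.

Since the numbering and the periods are arbitrary, it remains to show that $\R h_1\in\nexpl(\eta)$. Take $q$ as in Theorem~\ref{mainthm1}. Reduction modulo $q$ is injective on $\A$, so it only renames the letters of $\eta$. Hence $\nexpl(\overline{\eta})=\nexpl(\eta)$, and $\overline{\eta}$ is not fully periodic. If $m=1$, this says that $\overline{\eta}_1$ is not fully periodic. If $m\geq2$, Theorem~\ref{mainthm1} and Remark~\ref{rem_merge} show that $\overline{\eta}_1$ is not fully periodic and that $\R h_1$ contains none of $h_2,\ldots,h_m$. In both cases Proposition~\ref{prop_key} applies to $\overline{\eta}$.\hfill$\Box$\medbreak

We end with two by-products, neither of which was used above.

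\begin{remark}
Both orientations of every line in $\nexpl(\eta)$ are one-sided nonexpansive in the sense of \cite{van}. This was proved in \cite{Colle19} under the hypotheses recalled in the introduction, and in \cite{KariMoutot} for some element of $\orb{\eta}$ in place of $\eta$.

To see it, return to the proof of Proposition~\ref{prop_key}, with the coordinates and the element $r$ from the proof of Lemma~\ref{lem_pair}. Let $\chi$ be the indicator function of a half-plane $\{g_2\leq N\}$ on which $d$ is not identically zero. Then $u\chi=\chi$ and $r\chi=0$, so $w\chi=wd=0$. Approximating $w$ by shifts at $\chi$ and $d$ simultaneously, we see that $d$ vanishes on arbitrarily wide horizontal strips above row $N$. For each such strip, move to the origin a highest point below it at which $d\neq0$. By \eqref{eq_key} and compactness, we obtain two elements of $\orb{\vartheta}$ that differ at the origin and agree on $\{g_2>0\}$. Reversing the vertical axis gives the other orientation.
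\end{remark}

\begin{remark}
Proposition~\ref{prop_key} implies van der Waerden's theorem, which explains why a device from Ramsey theory is suited to it. Let $n,k\geq2$, and suppose that a colouring $c:\Z\to\{0,\ldots,n-1\}$ has no monochromatic progression of length $k$. Take $q=2n^k$ and
\[
\vartheta_g=n^k\,\mathbf{1}_{\{g_2=0\}}+\sum_{j=0}^{k-1}n^j\,c(g_1+jg_2).
\]
In base $n$, the digit of $n^k$ equals $1$ exactly when the $k$ lower digits coincide. This remains true throughout $\orb{\vartheta}$. There the digit of $n^j$, for $j<k$, has period $(-j,1)$, so it is determined by its values on row $0$. The horizontal line is therefore not in $\nexpl(\vartheta)$, contrary to Proposition~\ref{prop_key}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFHK} V. Bergelson, H. Furstenberg, N. Hindman and Y. Katznelson, \emph{An algebraic proof of van der Waerden's theorem}, Enseign. Math. (2) \textbf{35} (1989), 209--215.

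\bibitem{boyle} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem{Colle19} C. F. Colle, \emph{On periodic decompositions, one-sided nonexpansive directions and Nivat's conjecture}, arXiv:1909.08195.

\bibitem{Colle22} C. F. Colle, \emph{On periodic decompositions and nonexpansive lines}, arXiv:2204.06658.

\bibitem{ColleGaribaldi} C. F. Colle and E. Garibaldi, \emph{A modular structure theorem for minimal periodic decompositions and periodicity of configurations with $P_\eta(4,n)\leq4n$}, arXiv:2606.10193.

\bibitem{van} V. Cyr and B. Kra, \emph{Nonexpansive $\Z^2$-subdynamics and Nivat's conjecture}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6487--6537.

\bibitem{Ellis58} R. Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958), 401--405.

\bibitem{Ellis60} R. Ellis, \emph{A semigroup associated with a transformation group}, Trans. Amer. Math. Soc. \textbf{94} (1960), 272--281.

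\bibitem{frankskra} J. Franks and B. Kra, \emph{Polygonal $\Z^2$-subshifts}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 252--286.

\bibitem{FK} H. Furstenberg and Y. Katznelson, \emph{Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. \textbf{68} (1989), 257--270.

\bibitem{Glasner} E. Glasner, \emph{Topological ergodic decompositions and applications to products of powers of a minimal transformation}, J. Anal. Math. \textbf{64} (1994), 241--262.

\bibitem{KariMoutot} J. Kari and E. Moutot, \emph{Decidability and periodicity of low complexity tilings}, STACS 2020, LIPIcs \textbf{154}, Article 14; arXiv:1904.01267.

\bibitem{KariSzabados} J. Kari and M. Szabados, \emph{An algebraic geometric approach to Nivat's conjecture}, Inform. and Comput. \textbf{271} (2020), 104481.

\bibitem{MorseHedlund} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

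\bibitem{Numakura} K. Numakura, \emph{On bicompact semigroups}, Math. J. Okayama Univ. \textbf{1} (1952), 99--108.

\bibitem{Szabadosthesis} M. Szabados, \emph{An algebraic approach to Nivat's conjecture}, Ph.D. thesis, University of Turku, 2018.

\bibitem{Szabados} M. Szabados, \emph{Nivat's conjecture holds for sums of two periodic configurations}, SOFSEM 2018; arXiv:1710.05360.

\end{thebibliography}

\end{document}
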